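\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{^\dagger}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\VC}{\mathcal{V}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem*{lemSa}{Lemma S1}
\newtheorem*{lemSb}{Lemma S2}

\begin{document}

\title{All minimum uncertainty states of the uncertainty principle\\ with quantum side information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize equality in the uncertainty principle with quantum side information for every pair of POVMs in finite dimensions. A state has minimum uncertainty exactly when it is a product of two commuting positive operators, one for each measurement, that detect only maximal overlaps. For the Fourier bases of any finite abelian group this gives an explicit list of all such states, completing the partial lists of Renes and Boileau and of Coles, Yu, and Zwolak. In prime dimension the list has four families. We also show that the bound is attained only when the maximal overlap is rational, and we construct two bases for which it is attained, but only if both observers are entangled with the measured system.
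\end{abstract}

\maketitle

An uncertainty relation limits what can be known about two incompatible measurements, and the states that reach the limit show how the limit operates. For variances these minimum uncertainty states (MUS) are the familiar squeezed states. For the entropic relations used in cryptography they describe the attacks against which a security estimate is exact.

The entropic relation of Maassen and Uffink \cite{MU} has been extended to observers holding quantum systems \cite{RB,Berta}, to POVMs \cite{TR,CYGG}, and to bounds that weight the overlaps by the outcome probabilities \cite{CP}; see the review \cite{review}. We refer to these extensions as the uncertainty principle with quantum side information (UPQSI). Without side information, the MUS of two arbitrary bases are known. Abdelkhalek et al.\ \cite{Abd}, who credit the Shannon case to Maassen, showed that they are pure states with flat outcome distributions, and that they exist only if the inverse of the maximal overlap is an integer.

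Much less is known with side information. For Fourier bases, Renes and Boileau \cite{RB} found the MUS in which one of the conditional entropies vanishes, and asked whether there are others. Coles, Yu, and Zwolak \cite{CYZ} identified equality with the reversibility of a measurement in the sense of Petz \cite{Petz}. They solved the resulting equation for cyclic Fourier bases under the assumption that the memory knows nothing about one of the two outcomes. Without that assumption they gave three classes of examples and left the classification open. Later work added remainder terms to the reversibility criterion \cite{BWW,GJL}, but the criterion remains a nonlinear equation that does not display its solutions.

In this article we solve that equation for all pairs of POVMs, with no assumption on the rank of the state or the finite dimension of the memory. The solution is a commuting factorization. Its closest precedents concern equality in strong subadditivity, for tensor products \cite{HJPW} and for fermions \cite{Jencova}. Those settings are commuting squares of algebras, which two bases provide only if they are mutually unbiased \cite{GJL}. We then use the factorization to list all MUS of Fourier bases and to study when MUS exist. All proofs are in the Supplemental Material.

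\textit{Conditional entropy}. All spaces are finite dimensional, logarithms are natural, $S(A)=-\Tr A\log A$, and $[\psi]=\ket\psi\bra\psi$. For a POVM $P=\{P_j\}$ on system $a$, put $\rho_j=\Tr_a(P_j\rho_{ab})$ and $p_j=\Tr\rho_j$. The uncertainty about $P$ given system $b$ is $H(P|b)=\sum_jS(\rho_j)-S(\rho_b)$. Let $Q=\{Q_k\}$ be a second POVM, and fix positive numbers
\begin{equation}
\gamma_j\geq\max_k\|\sqrt{P_j}\sqrt{Q_k}\|_\infty^2 .
\end{equation}
We study the UPQSI in the form
\begin{equation}\label{UP}
H(P|b)+H(Q|c)\geq-\sum_jp_j\log\gamma_j .
\end{equation}
Taking every $\gamma_j$ equal to $r=\max_{j,k}\|\sqrt{P_j}\sqrt{Q_k}\|_\infty^2$ gives the standard bound $-\log r$. Compressing the POVMs to a subspace that supports $\rho_a$ gives the state-dependent bound $-\log r(P,Q;\Pi)$ of \cite{CYZ}. For two bases, the smallest $\gamma_j$ give the state-dependent bound of Coles and Piani \cite{CP}.

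We call $\rho_{ab}$ a MUS if \eqref{UP} is an equality when $c$ purifies $\rho_{ab}$. For orthonormal bases $v,w$ and $\gamma_j=r$, this means equality in the relation of Berta et al.\ \cite{Berta},
\begin{equation}\label{bip}
H(v|b)+H(w|b)\geq-\log r+S(a|b).
\end{equation}
A mixed state $\rho_{abc}$ with purifying system $c'$ saturates \eqref{UP} if and only if $\rho_{ab}$ is a MUS and $H(Q|c)=H(Q|cc')$. The last condition is a Markov condition, which is solved in \cite{HJPW}.

\textit{Minimum uncertainty states}. We first replace the POVMs by projectors. Embed $\HC_a$ in a space $\HC_P$ by $\ket\phi\mapsto\sum_j\sqrt{P_j}\ket\phi\ket j$, and similarly in $\HC_Q$. Glue the two spaces along $\HC_a$ to form $\HC_a\oplus(\HC_P\ominus\HC_a)\oplus(\HC_Q\ominus\HC_a)$. From now on $P_j$ denotes the projector $I\ot[j]$ on $\HC_P$, extended by zero, and likewise for $Q_k$. This changes neither the entropies nor the overlaps. Projective measurements need no such dilation. Define
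\begin{equation}
D_j=\sum_k(\gamma_jQ_k-Q_kP_jQ_k)\geq0 ,
\end{equation}
which records how far the overlaps fall short of $\gamma_j$.

\begin{theorem}\label{main}
Let $P$ and $Q$ be arbitrary POVMs. A state $\rho_{ab}$ is a MUS of \eqref{UP} if and only if
\begin{equation}\label{fact}
\rho_{ab}=FG=GF
\end{equation}
for positive semidefinite operators $F=\sum_jP_j\ot F_j$ and $G=\sum_kQ_kGQ_k$ that satisfy
\begin{equation}\label{over}
(D_j\ot F_j)\,G=0\quad\text{for all }j .
\end{equation}
\end{theorem}

For two bases the factors are $F=\sum_j[v_j]\ot F_j$ and $G=\sum_k[w_k]\ot G_k$, and \eqref{over} reads
\begin{equation}\label{overb}
F_jG_k=0\quad\text{whenever }|\ip{v_j}{w_k}|^2<\gamma_j .
\end{equation}
For mutually unbiased bases in dimension $d$, with $\gamma_j=1/d$, this condition is empty. Their MUS are therefore exactly the commuting products of an operator that is classical in $v$ and an operator that is classical in $w$.

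\textit{MUS of Fourier bases}. Let $\Gamma$ be an abelian group of order $d$, with character group $\hat\Gamma$. On the basis $z=\{\ket{z_g}\}_{g\in\Gamma}$ define $X_g\ket{z_h}=\ket{z_{g+h}}$ and $Z_\chi\ket{z_h}=\chi(h)\ket{z_h}$. Let $x$ be the joint eigenbasis of the $X_g$, and let $\ket\Phi=d^{-1/2}\sum_g\ket{z_g}\ket{z_g}$. The relation is
\begin{equation}\label{four}
H(x|b)+H(z|c)\geq\log d .
\end{equation}
The group $\mathbb Z_d$ gives Eq.~(23) of \cite{CYZ}, and $\mathbb Z_2^n$ gives the BB84 bases of $n$ qubits.

The building blocks of the MUS depend on the following data:
\begin{itemize}
\item subgroups $M\subseteq\Gamma$ and $L\subseteq\hat\Gamma$;
\item unitaries $\pi_h$ on a space $K$, $\pi'_\lambda$ on a space $K'$, and $\xi_h,\zeta_\lambda$ on a space $R$, for $h\in M$ and $\lambda\in L$, such that $\pi_h\ot\xi_h$ and $\pi'_\lambda\ot\zeta_\lambda$ are representations, $\zeta_\lambda\xi_h=\lambda(h)\xi_h\zeta_\lambda$, and the $\xi_h,\zeta_\lambda$ together act irreducibly;
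\item positive semidefinite operators $\tau_g$ on $K$ and $\tau'_\chi$ on $K'$, where $g$ and $\chi$ run over coset representatives of $\Gamma/M$ and $\hat\Gamma/L$.
\end{itemize}
Put $W_{h,\lambda}=\pi_h\ot\pi'_\lambda\ot\xi_h\zeta_\lambda$. Let $b$ consist of a $d$-level system $b_0$ and $K\ot K'\ot R$, and define an isometry from $K\ot K'\ot R$ to $\HC_a\ot\HC_b$ by
\begin{equation}\label{Jdef}
J\ket\phi=\frac1{\sqrt{|M||L|}}\sum_{h\in M,\,\lambda\in L}(X_hZ_\lambda\ot I)\ket\Phi_{ab_0}\ot W_{h,\lambda}\ad\ket\phi .
\end{equation}
An \emph{elementary state} is a normalized operator of the form
\begin{equation}\label{elem}
\rho_{ab}=\sum_{g,\chi}X_gZ_\chi J(\tau_g\ot\tau'_\chi\ot I_R)J\ad Z_\chi\ad X_g\ad .
\end{equation}

\begin{theorem}\label{thmF}
A state $\rho_{ab}$ is a MUS of \eqref{four} if and only if, up to an isometry on $b$, it is a mixture of elementary states that occupy mutually orthogonal subspaces of $\HC_b$. If $\Gamma$ is cyclic, $\pi$ and $\pi'$ may be taken to be ordinary representations, and $(R,\xi,\zeta)$ may be fixed once for each pair $(M,L)$.
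\end{theorem}

Thus for $\mathbb Z_d$ there is one family for each ordered pair of divisors of $d$. For prime $d$ the four families are simple to describe. Write $X=X_1$, let $Z\ket{z_k}=e^{2\pi ik/d}\ket{z_k}$, and put $\ket{x_j}=Z^j\ket{x_0}$, where $X\ket{x_0}=\ket{x_0}$. Let $\{\ket{\alpha_j}\}$ be unnormalized vectors on $b_1c_1$ and $\{\ket{\beta_k}\}$ unnormalized vectors on $b_2c_2$, with $j,k\in\mathbb Z_d$. Call such a set \emph{$b$-labelled} if its reduced operators on the $b$ side have mutually orthogonal supports, and define \emph{$c$-labelled} in the same way.

\begin{corollary}\label{prime}
Let $d$ be prime. A pure state on $abc$ saturates \eqref{four} if and only if, up to isometries on $b$ and $c$, it equals $\sum_i\sqrt{q_i}\ket{\psi_i}\ket i_b\ket i_c$, where each $\ket{\psi_i}$ has one of the forms
\begin{align*}
\text{(I)}\quad&\textstyle\sum_{j,k}\ket{x_{j+k}}\ket{\alpha_j}\ket{\beta_k},&&\alpha\ b\text{-labelled},\ \beta\ c\text{-labelled};\\
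\text{(II)}\quad&\textstyle\sum_{j,k}\ket{z_{j+k}}\ket{\alpha_j}\ket{\beta_k},&&\alpha\ b\text{-labelled},\ \beta\ c\text{-labelled};\\
\text{(III)}\quad&\textstyle\sum_{j,k}(X^jZ^k\ot I)\ket\Phi_{ab_0}\ket{\alpha_j}\ket{\beta_k},&&\alpha,\beta\ c\text{-labelled};\\
\text{(IV)}\quad&\textstyle\sum_{j,k}(X^jZ^k\ot I)\ket\Phi_{ac_0}\ket{\alpha_j}\ket{\beta_k},&&\alpha,\beta\ b\text{-labelled}.
\end{align*}
\end{corollary}

Every MUS is therefore built from two independent sources. Either their labels are added in one of the two bases, or they supply the shift error and the phase error on a maximally entangled pair. The states of \cite{RB} arise from (I) and (II) when one source has a single label. The entangled qubit examples of \cite{CYZ} arise when $c_1$ and $b_2$ are trivial. Family (III) includes the Bell-diagonal states with independent errors that are familiar from BB84.

\begin{example}
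Ref.~\cite{CYZ} asks whether a MUS can have $\rho_{ab}$ separable with nonzero discord while $\rho_{ac}$ is entangled. Take (III) with $d=2$ and $\ket{\alpha_j}=\sqrt{q_j}\ket j_{c_1}$, $\ket{\beta_k}=\sqrt{q_k}\ket k_{c_2}$, where $q=(2/3,1/3)$. Then $\rho_{ab}$ is Bell diagonal with weights $(4,2,2,1)/9$. It is separable because no weight exceeds $1/2$ \cite{Hor}. Its discord is nonzero because $\Tr_b[(I\ot X)\rho_{ab}]=X/6$ and $\Tr_b[(I\ot Z)\rho_{ab}]=Z/6$ do not commute. Finally, $S(a|c)=-S(a|b)=-\frac13\log\frac{729}{128}<0$, so $\rho_{ac}$ is entangled. The answer is yes.
\end{example}

\textit{Existence of MUS}. For two general bases there need not be any MUS. Theorem~\ref{main} reduces their existence to a question about projectors, with no entropies left in it.

\begin{corollary}\label{exist}
For bases $v,w$, relation \eqref{bip} has a MUS if and only if there are projectors $F_j,G_k$ on some $\mathbb C^m$ such that

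(i) $\sum_jF_j$ and $\sum_kG_k$ are multiples of the identity;

(ii) $F_jG_k=0$ whenever $|\ip{v_j}{w_k}|^2<r$;

(iii) $F=\sum_j[v_j]\ot F_j$ and $G=\sum_k[w_k]\ot G_k$ commute, and $FG\neq0$.

\noindent In that case $r=m\Tr(FG)/(\Tr F\,\Tr G)$. In particular, $r$ is rational.
\end{corollary}

The integer $1/r$ of the memoryless theory \cite{Abd} really does become a fraction.

\begin{example}\label{frac}
In $\mathbb C^3$ let $\ket{e_j}$ be the four vectors $(1,\pm1,\pm1)/\sqrt3$, and let $\ket{f_k}$ be the four vectors $(\sqrt2,\pm i,0)/\sqrt3$ and $(0,\pm i,\sqrt2)/\sqrt3$. Each set is a tight frame, and $|\ip{e_j}{f_k}|^2=1/3$. Hence $T_{jk}=\frac34\ip{e_j}{f_k}$ is a partial isometry of rank $3$ with $|T_{jk}|^2=3/16$. By Lemma~S2 below, it is the corner of the overlap matrix of two bases with $r=3/16$. The projectors onto the first four vectors of each basis commute, because their product is a partial isometry. Corollary~\ref{exist} applies with $m=1$, and the bound $\log(16/3)$ is attained.
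\end{example}

In this example only the purifying system $c$ is needed. There are also bases for which neither memory can be dispensed with, or even made separable.

\begin{theorem}\label{E8}
There are orthonormal bases $v,w$ with $r=1/225$ such that $H(v|b)+H(w|c)=-\log r$ for a pure state in which $b$ and $c$ have dimension $8$. For every state $\rho_{abc}$ that attains this bound, both $\rho_{ab}$ and $\rho_{ac}$ are entangled.
\end{theorem}

The construction uses the roots of $E_8$. The orthogonality graph of these roots was used by Leung et al.\ \cite{Leung} to show that entanglement assists zero-error communication. The additional step here is to realize that graph in the overlaps of two bases, with the largest overlap exactly matched to the entangled strategy.

In summary, equality in the UPQSI means that the state splits into two commuting factors, one for each measurement. For Fourier bases the factors can be listed completely. For other bases they may exist only when the memories are entangled with the system. Our results concern exact equality with finite memories. We do not know whether the dimension $m$ in Corollary~\ref{exist} has a computable bound in terms of the bases.

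\section{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Powers and logarithms of positive operators are taken on their supports, so $A^0$ is the support projector of $A$. We write $S(A\|B)=\Tr A(\log A-\log B)$, and we omit identity factors. We begin with a standard variational formula for the relative entropy \cite{Kosaki}. Its use for equality conditions follows \cite{Petz,JR}. We include the proof because the supports matter below.

\begin{lemSa}
Let $A,B\geq0$ with $A^0\leq B^0$. Let $\Pi^A_\mu$ and $\Pi^B_\nu$ be their spectral projectors for the nonzero eigenvalues $\mu$ and $\nu$. For $t>0$ the function
\begin{equation}\label{quad}
Y\mapsto2\operatorname{Re}\Tr(AY)-\Tr(BYY\ad)-t\Tr(AY\ad Y)
\end{equation}
attains its maximum $\varphi_t(A,B)$ at $Y_t(A,B)=\sum_{\mu,\nu}(\nu/\mu+t)^{-1}\Pi^B_\nu\Pi^A_\mu$. Every maximizer $Y$ satisfies $B^0Y=Y_t(A,B)$. Moreover,
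\begin{equation}\label{int}
S(A\|B)=\int_0^\infty\Big(\varphi_t(A,B)-\frac{\Tr A}{1+t}\Big)dt .
\end{equation}
\end{lemSa}

\begin{proof}
The function is concave, so its maximizers are the solutions of $BY+tYA=A$. Substitution shows that $Y_t$ is one. The difference $E$ of two solutions obeys $\Tr(E\ad BE)+t\Tr(EAE\ad)=0$, so $B^0E=0$. The maximum is $\Tr(AY_t)=\sum\mu(\nu/\mu+t)^{-1}\Tr(\Pi^B_\nu\Pi^A_\mu)$. Integrating term by term gives \eqref{int}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Write $\rho=\rho_{ab}$ and $\sigma=\sum_kQ_k\rho Q_k$, so that $\rho^0\leq\sigma^0$. Since the state on $abc$ is pure, $Q_k\rho Q_k$ and $\Tr_a(Q_k\rho_{ac})$ have the same nonzero spectrum. This gives the identity of \cite{CYGG,CYZ},
\begin{equation}\label{dual}
H(Q|c)=S(\sigma)-S(\rho)=S(\rho\|\sigma).
\end{equation}
For any operator $n=\sum_jP_j\ot n_j$, define $\Sigma(n)=\sum_j\gamma_jn_j$. The definition of $D_j$ gives
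\begin{equation}\label{pinch}
\sum_kQ_knQ_k=\sum_kQ_k\ot\Sigma(n)-\sum_jD_j\ot n_j .
\end{equation}
Similarly, if $G=\sum_kQ_kGQ_k$, then
\begin{equation}\label{ptr}
\Tr_a(P_jG)=\gamma_j\Tr_aG-\Tr_a(D_jG).
\end{equation}

\begin{proof}[Sufficiency]
Assume \eqref{fact} and \eqref{over}. Put $F_b=\Sigma(F)$ and $G_b=\Tr_aG$. By \eqref{pinch} and \eqref{ptr},
\begin{equation}\label{prods}
\sigma=F_bG,\qquad\rho_j=\gamma_jF_jG_b,\qquad\rho_b=F_bG_b .
\end{equation}
Each of these products is Hermitian, so its two factors commute. Its logarithm is therefore the sum of their logarithms on its support. Writing $\langle\cdot\rangle=\Tr(\rho\,\cdot)$, we obtain
\begin{align*}
S(\rho)&=-\langle\log F+\log G\rangle,&
\textstyle\sum_jS(\rho_j)&=-\langle\log F+\log G_b\rangle-\textstyle\sum_jp_j\log\gamma_j,\\
S(\sigma)&=-\langle\log F_b+\log G\rangle,&
S(\rho_b)&=-\langle\log F_b+\log G_b\rangle .
\end{align*}
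Together with \eqref{dual}, these give equality in \eqref{UP}.
\end{proof}

\begin{proof}[Necessity]
Restrict $\HC_b$ to the support of $\rho_b$. Define
\[
\omega=I\ot\rho_b,\qquad\Lambda=\sum_jP_j\ot\rho_j/\gamma_j .
\]
Then $\omega$ is invertible and $\rho^0\leq\Lambda^0$.

\emph{Step 1: the equality conditions.} Let $y_{j,t}=Y_t(\rho_j,\gamma_j\rho_b)$ and $y_t=\sum_jP_j\ot y_{j,t}$. Evaluate \eqref{quad} at $Y=y_t$ with $(A,B)=(\rho,\sigma)$. Applying \eqref{ptr} to $\sigma$, we find
\begin{equation}\label{step}
\varphi_t(\rho,\sigma)\geq\sum_j\varphi_t(\rho_j,\gamma_j\rho_b)+\sum_j\Tr[\sigma(D_j\ot y_{j,t}y_{j,t}\ad)] .
\end{equation}
The last sum is nonnegative. By \eqref{int},
\[
S(\rho\|\sigma)\geq\sum_jS(\rho_j\|\gamma_j\rho_b)=-H(P|b)-\sum_jp_j\log\gamma_j ,
\]
which is \eqref{UP}. Suppose that equality holds. All terms in \eqref{step} are continuous in $t$. Hence, for every $t>0$, the operator $y_t$ is a maximizer and $\sigma(D_j\ot y_{j,t})=0$. By Lemma~S1,
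\[
\sigma^0\sum_{\mu,\nu}\frac{\Pi^\omega_\nu\Pi^\Lambda_\mu}{\nu/\mu+t}=\sum_{\mu,\nu}\frac{\Pi^\sigma_\nu\Pi^\rho_\mu}{\nu/\mu+t}.
\]
The functions $t\mapsto(s+t)^{-1}$ with distinct $s$ are linearly independent. We may therefore replace $(\nu/\mu+t)^{-1}$ by $(\nu/\mu)^{-\kappa}$, for any $\kappa\in\mathbb C$. This yields $\sigma^0\omega^{-\kappa}\Lambda^\kappa=\sigma^{-\kappa}\rho^\kappa$. Multiplying by $\sigma^\kappa$ and taking adjoints gives
\begin{equation}\label{cocy}
\rho^\kappa=\Lambda^\kappa\omega^{-\kappa}\sigma^\kappa\qquad(\kappa\in\mathbb C).
\end{equation}
The same replacement in $\sigma(D_j\ot y_{j,t})=0$ gives $\sigma(D_j\ot\rho_b^{-\kappa}\rho_j^\kappa)=0$. Let $E_j$ project onto the span of the ranges of all the $\rho_b^\kappa\rho_j$. Then
\begin{equation}\label{supp}
[E_j,\rho_b]=0,\qquad E_j\rho_j=\rho_j,\qquad(D_j\ot E_j)\sigma=0 .
\end{equation}

\emph{Step 2: commutation.} For real $s,t$ put $U_t=\Lambda^{it}\omega^{-it}$ and $V_s=\omega^{-is}\sigma^{is}$. These are partial isometries, and in general they are not unitary. We claim that
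\begin{equation}\label{comm}
[U_t,V_s]=[U_t\ad,V_s]=0 .
\end{equation}
Let $N$ be the rank of $\rho$. By \eqref{cocy}, $\Lambda^0\omega^{-it}\sigma^0=\Lambda^{-it}\rho^{it}\sigma^{-it}$. Its squared Hilbert--Schmidt norm is $N$ for every real $t$. It follows that $U_tV_s$, $V_sU_t$, $U_t\ad V_s$, and $V_sU_t\ad$ all have squared norm $N$.

Equation \eqref{cocy} also gives $U_tV_s=\Lambda^{-is}\rho^{i(s+t)}\sigma^{-it}$, $\Lambda^{is}V_s=\rho^{is}$, and $U_t\sigma^{it}=\rho^{it}$. Hence
\[
\Tr[(U_tV_s)\ad V_sU_t]=\Tr[\rho^{-i(s+t)}(\Lambda^{is}V_s)(U_t\sigma^{it})]=N .
\]
Two operators whose squared norms and inner product all equal $N$ coincide, so $U_tV_s=V_sU_t$. Using this,
\[
\Tr[(U_t\ad V_s)\ad V_sU_t\ad]=\Tr[V_s\ad V_sU_tU_t\ad]=\Tr[\sigma^0\Lambda^0]=N ,
\]
and so $U_t\ad V_s=V_sU_t\ad$ as well.

\emph{Step 3: splitting $\rho_b$.} As in the theory of sufficient subalgebras \cite{JP}, we now split $\log\rho_b$ along an invariant algebra. Let $\GC$ be the $*$-algebra generated by the $V_s$, with no identity adjoined. Every $g\in\GC$ satisfies $g=\sum_kQ_kgQ_k$. Since $\omega^{-it}V_s\omega^{it}=V_{s+t}V_t\ad$, the algebra $\GC$ is invariant under conjugation by $\omega^{it}$. Define
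\begin{align*}
\BC&=\{B\text{ on }\HC_b:\ [I\ot B,g]=0\ \text{for all }g\in\GC\},\\
\AC&=\Big\{n=\textstyle\sum_jP_j\ot n_j:\ [n,g]=0,\ (D_j\ot n_j)g=g(D_j\ot n_j)=0\ \text{for all }j\text{ and }g\in\GC\Big\}.
\end{align*}
These have the following properties.

(a) Both are $*$-algebras, and $\BC\AC$ and $\AC\BC$ are contained in $\AC$. This is immediate from the definitions.

(b) $[\log\rho_b,\BC]\subseteq\BC$ and $[\log\rho_b,\AC]\subseteq\AC$. Indeed, both algebras inherit from $\GC$ the invariance under $\omega^{it}$, and we differentiate at $t=0$.

(c) $\Sigma(\AC)\subseteq\BC$. For $n\in\AC$, the left side of \eqref{pinch} commutes with $\GC$, and the last sum annihilates $\GC$ on both sides. Also, $\sum_kQ_k$ acts as the identity on $\GC$.

(d) $U_t\in\AC$. It commutes with $\GC$ by \eqref{comm}. Its components satisfy $n_j=E_jn_jE_j$. By \eqref{supp}, $D_j\ot E_j$ commutes with $\omega$ and annihilates $\sigma$, so it annihilates $\GC$ on both sides.

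Let $\ell_1$ be the Hilbert--Schmidt orthogonal projection of $\log\rho_b$ onto $\BC$, and let $\ell_2=\log\rho_b-\ell_1$. Both are Hermitian, and $\Tr(\ell_2B)=0$ for all $B\in\BC$. For $B\in\BC$, the commutator $m=[\ell_2,B]$ lies in $\BC$ by (a) and (b). Thus $\Tr(m\ad m)=\Tr[\ell_2(Bm\ad-m\ad B)]=0$. In particular $\ell_1$, $\ell_2$, and $\rho_b$ commute with one another. For $n\in\AC$, the commutator $m=[\ell_2,n]$ lies in $\AC$ by (a) and (b). Then (c) gives
\[
\sum_j\gamma_j\Tr(m_j\ad m_j)=\Tr[\ell_2\,\Sigma(nm\ad-m\ad n)]=0 .
\]
So $\ell_2$ commutes with $\AC$.

By (d), $\ell_2$ commutes with $U_t$, and hence with $\Lambda^{it}=U_t\omega^{it}$. Since $\ell_1\in\BC$, it commutes with $V_s$, and hence with $\sigma^{is}=\omega^{is}V_s$. Therefore
\[
F=e^{-\ell_2}\Lambda,\qquad G=e^{-\ell_1}\sigma
\]
are positive semidefinite and have the required block forms. Their imaginary powers are $F^{it}=U_te^{it\ell_1}$ and $G^{is}=e^{is\ell_2}V_s$. Each of $U_t,\ell_1$ commutes with each of $V_s,\ell_2$, so $[F,G]=0$. Finally, $FG=\Lambda\omega^{-1}\sigma=\rho$ by \eqref{cocy}, and \eqref{over} follows from \eqref{supp}.
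\end{proof}

\subsection{Proof of Theorem~\ref{thmF}}

\begin{proof}
An operator is block diagonal in $x$ exactly when it commutes with all $X_g$, and block diagonal in $z$ exactly when it commutes with all $Z_\chi$. The argument combines Theorem~\ref{main} with Mackey's description of induced representations \cite{Mackey}, which we spell out in this case.

We use only two properties of the isometry $J$:

(a) $X_hZ_\lambda J=JW_{h,\lambda}$ for $h\in M$ and $\lambda\in L$;

(b) the ranges of the $X_gZ_\chi J$, for the different coset representatives $(g,\chi)$, are mutually orthogonal.

\noindent For \eqref{Jdef}, property (a) follows by shifting the summation variables, since $W_{h,\lambda}$ and $X_hZ_\lambda$ multiply with the same phases. Property (b) holds because different cosets involve different Bell states.

Suppose that $J'$ is another isometry with (a) and (b), possibly with a different system $b$. Then $X_gZ_\chi J\ket\phi\mapsto X_gZ_\chi J'\ket\phi$ is an isometry between invariant subspaces, and it intertwines every $X_g$ and $Z_\chi$. These operators generate all operators on $\HC_a$, so the isometry acts on $b$ alone. Thus $J$ and $J'$ give the same state \eqref{elem} up to an isometry on $b$.

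For sufficiency, define $F$ by replacing every $\tau_g$ in \eqref{elem} by $I$, and $G$ by replacing every $\tau'_\chi$ by $I$. By (b), $\rho_{ab}=FG=GF$. Conjugation by $X_{g'}$ permutes the cosets of $M$. By (a), what remains is a conjugation by some $W_{h,0}=\pi_h\ot I\ot\xi_h$, where $0$ denotes the trivial character, and this fixes $I\ot\tau'_\chi\ot I$. So $F$ commutes with every $X_{g'}$. In the same way $G$ commutes with every $Z_{\chi'}$. Theorem~\ref{main} applies. For a mixture over orthogonal subspaces of $\HC_b$, take direct sums of the factors.

For necessity, take $F$ and $G$ from Theorem~\ref{main}. Let $\FC$ be the unital algebra generated by the $Z_\chi FZ_\chi\ad$, and let $\GC$ now be the unital algebra generated by the $X_gGX_g\ad$. Conjugating $[F,G]=0$ by $X_gZ_\chi$ shows that $\FC$ and $\GC$ commute. Conjugation by $X_g$ fixes $\FC$ pointwise and maps $\GC$ onto itself. For $Z_\chi$ the roles are reversed.

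Choose minimal central projectors $e\in\GC$ and $f\in\FC$ with $ef\neq0$. Let $M$ be the stabilizer of $e$ in $\Gamma$, and $L$ the stabilizer of $f$ in $\hat\Gamma$. On the range of $ef$, the algebras $\GC$ and $\FC$ are commuting full matrix algebras. This range is therefore $K\ot K'\ot R$, with $\GC$ acting on $K$ and $\FC$ on $K'$.

For $h\in M$, the unitary $X_h$ preserves this space. It induces an automorphism of the matrix algebra on $K$, necessarily inner, and it commutes with the matrix algebra on $K'$. So it acts as $\pi_h\ot I\ot\xi_h$. Likewise $Z_\lambda$ acts as $I\ot\pi'_\lambda\ot\zeta_\lambda$ for $\lambda\in L$. The required relations are inherited from those of $X$ and $Z$.

Decompose $R$ into irreducible subspaces and keep one of them, again called $R$. The inclusion $J'$ of $K\ot K'\ot R$ in $\HC_a\ot\HC_b$ satisfies (a). It satisfies (b) because different cosets move $(e,f)$ to different pairs of minimal central projectors. On $K\ot K'\ot R$ we have
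\[
X_g\ad GX_g=\tau_g\ot I\ot I,\qquad Z_\chi\ad FZ_\chi=I\ot\tau'_\chi\ot I
\]
for some positive semidefinite $\tau_g,\tau'_\chi$. Hence $\rho_{ab}=FG$ has the form \eqref{elem} on the span of the translates of $K\ot K'\ot R$. This span is invariant under $F$, $G$, and all $X_g,Z_\chi$. In particular it equals $\HC_a\ot\HC_{b'}$ for a subspace $\HC_{b'}\subseteq\HC_b$. Running through the orbits of pairs $(e,f)$ and the irreducible subspaces decomposes $\HC_b$ orthogonally, as claimed.

If $\Gamma$ is cyclic, so are $M$ and $L$. Projective representations of cyclic groups can be rephased into ordinary ones, so we may take $\pi,\xi,\pi',\zeta$ to be ordinary. Let $R_1$ and $R_2$ be two irreducible choices for the same $(M,L)$. Their multipliers cancel in $\bar R_1\ot R_2$, which therefore carries an ordinary representation of the abelian group $M\times L$. A joint eigenvector identifies $R_1$ with $R_2$ up to a character. That character can be absorbed in $\pi$ and $\pi'$.
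\end{proof}

\subsection{Proof of Corollary~\ref{prime}}

\begin{proof}
Each of $M,L$ is trivial or the whole group. Let $\Pi_j$ be the eigenprojector of $\pi_1$ with eigenvalue $e^{-2\pi ij/d}$, and let $\Pi'_k$ be the eigenprojector with eigenvalue $e^{2\pi ik/d}$ of the operator $\pi'$ that corresponds to $Z$. If both subgroups are full, we may take $R=\HC_a$ with $\xi=X$ and $\zeta=Z$. In the other cases we may take $R=\mathbb C$. The following isometries satisfy (a) and (b) of the preceding proof:
\begin{align*}
(M,L)=(\Gamma,0):&\quad\textstyle\sum_j\ket{x_j}\ot\Pi_j\ot I,&
(M,L)=(0,\hat\Gamma):&\quad\textstyle\sum_k\ket{z_k}\ot I\ot\Pi'_k,\\
(M,L)=(0,0):&\quad\ket\Phi_{ab_0}\ot I\ot I,&
(M,L)=(\Gamma,\hat\Gamma):&\quad\textstyle\sum_{j,k}X^kZ^j\ot\Pi_j\ot\Pi'_k .
\end{align*}

Now purify \eqref{elem}. A trivial subgroup comes with $d$ arbitrary positive operators. Purifying them in orthogonal subspaces of $c$ gives an arbitrary $c$-labelled set. A full subgroup comes with one positive operator. Purifying it and applying the $\Pi_j$ or the $\Pi'_k$ gives an arbitrary $b$-labelled set. In the last case, $I_R$ is purified by $\ket\Phi_{ac_0}$. After renaming indices, the four cases are (I), (II), (III), and (IV). A mixture over orthogonal subspaces of $\HC_b$ is purified by the stated superposition, and purifications are unique up to an isometry on $c$.
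\end{proof}

\subsection{Proof of Corollary~\ref{exist}}

\begin{proof}
If such projectors exist, $FG/\Tr(FG)$ is a MUS by Theorem~\ref{main}.

Conversely, start from the two factors of a MUS. Choose a spectral projector of each, for nonzero eigenvalues, so that their product is nonzero. These projectors are polynomials in the factors with no constant term, so they satisfy (ii) and (iii). Among all pairs of projectors on $\HC_a\ot\HC_b$ that satisfy (ii) and (iii), choose $(F,G)$ with $\Tr F+\Tr G$ maximal.

By \eqref{prods}, $A=\sum_jF_j$ commutes with $G$, and $B=\sum_kG_k$ commutes with $F$. Hence each $e^{itA}Fe^{-itA}$ commutes with $G$ and satisfies (ii). So does the projector onto the span of their ranges. By maximality that projector is $F$, so $A$ commutes with $F$. In the same way $B$ commutes with $G$. Thus $A$ and $B$ commute with all $F_j$ and $G_k$, and with each other.

Restrict to a joint eigenspace of $A$ and $B$ on which $FG\neq0$, and let $m$ be its dimension. Then (i) holds, with $A=(\Tr F/m)I$ and $B=(\Tr G/m)I$. Finally, (ii) gives
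\[
\Tr(FG)=r\Tr(AB)=r\,\Tr F\,\Tr G/m .
\]
The three traces $\Tr(FG)$, $\Tr F$, and $\Tr G$ are positive integers.
\end{proof}

\subsection{Proof of Theorem~\ref{E8}}

We first show that any contraction can be completed to an overlap matrix without creating new large overlaps.

\begin{lemSb}
Let $T$ be an $n\times n$ matrix with $\|T\|_\infty\leq1$, and let $N\geq n$ be a power of $2$. Then $T$ is the upper left corner of a unitary of order $n+N$ whose other entries have modulus at most $\max\{\sqrt{n/N},\,N^{-1/2}+2n/N\}$.
\end{lemSb}

\begin{proof}
Choose unitaries $A,B$ of order $N$ such that all entries of $A$, $B$, and $AB\ad$ have modulus $N^{-1/2}$. Tensor powers of the qubit matrices $\mathsf H$ and $\mathsf H\operatorname{diag}(1,i)$, with $\mathsf H$ the Hadamard gate, will do. Let $E:\mathbb C^n\to\mathbb C^N$ be the inclusion of the first $n$ coordinates. The matrix
\[
\begin{pmatrix}T&\sqrt{I-TT\ad}\,E\ad B\ad\\[2pt]
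AE\sqrt{I-T\ad T}&\ A\,[I-E(I+T\ad)E\ad]\,B\ad\end{pmatrix}
\]
is unitary. Indeed, it is the Halmos dilation of $T$, padded with an identity block and multiplied by $I\oplus A$ and $I\oplus B\ad$. The rows of $AE$ and $BE$ have norm $\sqrt{n/N}$, which gives the bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E8}]
Let $e_1,\dots,e_{120}\in\mathbb R^8$ be unit vectors along the root lines of $E_8$. Their squared inner products $C_{jk}=\ip{e_j}{e_k}^2$ are $1$, $1/4$, or $0$. The roots form a spherical $7$-design \cite{DGS}, meaning that they reproduce the spherical average of every polynomial of degree at most $7$. The moments of degrees $2$ and $4$ give
\begin{equation}\label{design}
\sum_j[e_j]=15I,\qquad\sum_j\bra{e_j}Y\ket{e_j}\,[e_j]=3Y+\tfrac32(\Tr Y)I
\end{equation}
for every symmetric matrix $Y$.

Let $\VC\subset\mathbb C^{120}$ consist of the vectors $(\bra{e_j}Y\ket{e_j})_j$ with $Y$ complex symmetric. Let $\Pi$ project onto $\VC$, and let $\mathbb J$ be the all-ones matrix. The columns of $C$ and $\mathbb J$ lie in $\VC$, so \eqref{design} gives $C=3\Pi+\mathbb J/10$. Put $T=(4\Pi-I)/3$. It equals $1$ on $\VC$ and $-1/3$ on $\VC^\perp$, and its entries are
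\[
T_{jk}=\begin{cases}1/15,&\ip{e_j}{e_k}\neq0,\\-2/45,&\ip{e_j}{e_k}=0.\end{cases}
\]
Apply Lemma~S2 with $N=2^{15}$, and take the resulting unitary as the matrix $\ip{v_j}{w_k}$. All the added entries have modulus below $1/15$, so $r=1/225$.

For $f\in\VC$ we have $Tf=f$, and hence $\sum_{j\leq120}f_j\ket{w_j}=\sum_{j\leq120}f_j\ket{v_j}$. Consequently
\[
\ket\psi=\frac1{\sqrt{120}}\sum_{j\leq120}\ket{v_j}\ket{e_j}\ket{e_j}=\frac1{\sqrt{120}}\sum_{j\leq120}\ket{w_j}\ket{e_j}\ket{e_j}.
\]
Here $\rho_b=\rho_c=I/8$, so $H(v|b)=H(w|c)=\log120-\log8=\log15$. The bound is attained.

Now let $\rho_{abc}$ be any state that attains it. Then $\rho_{ab}$ is a MUS, so $\rho_{ab}=FG=GF$ with \eqref{overb}. For $j>120$ all overlaps are below $r$, so $F_jG=0$ and $FG_j=0$. Thus every vector in the support of $\rho_a$ lies in the span of the first $120$ vectors of each basis. Its $w$-coefficients $f$ then satisfy $\|Tf\|=\|f\|$. So $f\in\VC$, and its $v$-coefficients are also $f$. In particular,
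\[
\rho_j=\bra{v_j}\rho_{ab}\ket{v_j}=\bra{w_j}\rho_{ab}\ket{w_j}\qquad(j\leq120).
\]
Since $\rho_{ab}=GF$, the first expression has $F_j$ as a right factor and the second has $G_j$ as a left factor. By \eqref{overb}, $\rho_j\rho_k=0$ whenever $e_j\perp e_k$.

Suppose that $\rho_{ab}$ is separable. Then it dominates a positive multiple of a pure product state $[\phi]\ot[\beta]$. Let $f\in\VC$ be the coefficient vector of $\phi$, and let $\mathcal S$ be its support. For every $j\in\mathcal S$, the support of $\rho_j$ contains $\beta$. Hence no two of the $e_j$ with $j\in\mathcal S$ are orthogonal. On the one hand,
\[
\|f\|^2=\bra fT\ket f\leq\tfrac1{15}\Big(\sum_j|f_j|\Big)^2\leq\tfrac1{15}|\mathcal S|\,\|f\|^2 ,
\]
so $|\mathcal S|\geq15$. On the other hand, the roots $\sqrt2\,e_j$ with $j\in\mathcal S$ have an integer Gram matrix of rank at most $8$, with diagonal entries $2$ and off-diagonal entries $\pm1$. Modulo $2$ this matrix is $\mathbb J-I$, whose rank is at least $|\mathcal S|-1$. So $|\mathcal S|\leq9$, a contradiction.

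Thus $\rho_{ab}$ is entangled. Since $T$ is symmetric, the same argument with $(v,b)$ and $(w,c)$ exchanged shows that $\rho_{ac}$ is entangled.
\end{proof}

\end{document}
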